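# Fano Threefolds from Cracked Polytopes: a Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prince proved that the Fano threefolds with very ample anti-canonical bundle and $b_2\ge 2$ are embedded smoothings of toric varieties obtained from full scaffoldings of cracked polytopes, with shapes in a short list. We give a short proof, by hand, starting from the Mori–Mukai classification. The main point is that nef complete intersections in towers of projective bundles carry full scaffoldings automatically when their adjoint anti-canonical class is ample, and that a single inequality allows such a model to be blown up.

## 1. Introduction

We give a new proof of the main theorem of Prince's article [P2]. Instead of choosing a polytope for each Fano threefold and identifying its smoothing, we start from the description of the threefold given by Mori–Mukai [MM], and let it produce the polytope. The terms in the statement are recalled in §2.

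**Theorem 1.1** ([P2, Theorem 1.1]). *Let $\mathcal F$ be a deformation family of smooth Fano threefolds with very ample anti-canonical bundle and $b_2\ge2$. There exist a variety $Z$ in Table 1, a reflexive polytope $P$ with $P^\circ$ cracked along the fan of $Z$, and a full scaffolding $S$ of $P$ with shape $Z$, such that the Gorenstein toric Fano variety $X_P$, embedded in $Y_S$ by Laurent inversion, deforms inside $Y_S$ to a member of $\mathcal F$. Every member of $\mathcal F$ is a smoothing of $X_P$.*

| Shape $Z$ | Families |
|---|---|
| $dP_7$ | 2–14, 2–20, 2–22, 2–26 |
| $dP_7\times\mathbb P^1$ | 2–17 |
| $Z_{12}$ | 2–21 |
| $dP_5'\times\mathbb P^1$ | 2–8 |
| $dP_6\times\mathbb P^1$ | 3–1 |
| a point, or a product of projective spaces with $\dim Z\le 3$ | the other 75 |

*Table 1. The shapes. These are the shapes of [P2], except that $dP_6$ is no longer needed.*

The proof has three steps.

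1. We show that a splitting of the homogeneous co-ordinates of a smooth toric variety, subject to numerical conditions, determines a cracked polytope and a full scaffolding (§2). No polytope has to be written down.
2. We show that the splitting always exists for nef complete intersections in towers of projective bundles, provided that $-K_Y-\sum L_j$ is ample, and we give a rule for blowing up such models (§3). This settles 49 of the 66 non-toric families with no equations at all.
3. We treat the other 17 families in a few groups (§4). Flatness is automatic in each case.

The proof in [P2] tabulates binomials family by family, using the models of Coates–Corti–Galkin–Kasprzyk [CCGK], and gives separate arguments for fifteen further families. Steps 1 and 2 replace those tables and the appeal to [CCGK]. Gorenstein toric degenerations were also obtained, with computer assistance and without scaffoldings, by Kasprzyk–Katzarkov–Przyjalkowski–Sakovics [KKPS].

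Several ingredients come from earlier work, although we prove what we use. Proposition 2.3 recasts the embedding theorem of Coates–Kasprzyk–Prince [CKP] and one direction of [P1, Theorem 1.1], using Batyrev's binomials [B]. Binomial degenerations attached to nef partitions were constructed by Doran–Harder [DH]. The presentations of blow-ups in Lemma 3.4 are classical, and many of the resulting models appear in [CCGK] or in the work of De Biase–Fatighenti–Tanturri [DFT]. The ambient spaces in Table 4, and the choices of ambient space and shape for the eight families named in Table 1, follow [P2].

### Conventions

We work over $\mathbb C$. We use the classification in [MM] (see also [IP, Chapter 12]), and call the family found in the erratum 4–13; it is 4–2 in [P2]. There are 88 families with $b_2\geq2$, and $-K$ is very ample except in 2–1, 2–2, 2–3, 9–1 and 10–1. Of the remaining 83 families, 17 are toric: 2–33 to 2–36, 3–25 to 3–31, 4–9 to 4–12, 5–2 and 5–3.

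We write $Q^3$ for the quadric threefold, $B_n$ for the del Pezzo threefold of degree $n\in\{3,4,5,7\}$, and $W$ for the divisor of bidegree $(1,1)$ in $\mathbb P^2\times\mathbb P^2$. The surface $dP_5'$ is the blow-up of $\mathbb P^1\times\mathbb P^1$ at three torus fixed points. The variety $Z_{12}$ is the blow-up of $dP_7\times\mathbb P^1$ in an invariant line whose fan is obtained from that of $(\mathbb P^1)^3$ by inserting the rays $e_1+e_2$ and $e_3-e_1$. *Co-ordinates* on a toric variety are its homogeneous co-ordinates, and $[f]$ is the divisor class of a form $f$.

## 2. Cracked polytopes and Laurent inversion

We recall the definitions from [CKP, P1]. Fix dual lattices $N=\bar N\oplus N_U$ and $M=\bar M\oplus M_U$. Let $Z$ be a smooth projective toric variety with fan $\bar\Sigma$ in $\bar M_{\mathbb R}$, ray generators $m_1,\dots,m_\ell$ and invariant divisors $E_1,\dots,E_\ell$. Let $\Sigma$ be the fan of cones $\tau\times M_{U,\mathbb R}$, for $\tau\in\bar\Sigma$. A divisor $D=\sum d_iE_i$ has polytope $P_D=\{n\in\bar N_{\mathbb R}:\langle m_i,n\rangle\ge-d_i\}$. The variety $X_P$ is defined by the fan over the faces of $P\subset N_{\mathbb R}$.

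**Definition 2.1.** A *scaffolding* of $P$ with *shape* $Z$ is a set $S$ of pairs $(D,\chi)$, with $D$ nef and $\chi\in N_U$, such that $P$ is the convex hull of the *struts* $P_D+\chi$ and each vertex of $P$ lies in just one strut. The polar polytope $P^\circ$ is *cracked* along $\Sigma$ if it meets each maximal cone of $\Sigma$ in a polytope with unimodular tangent cones.

In that case let $F$ be the facet of $P$ dual to a vertex $v$ of $P^\circ$, and let $C$ be the smallest cone of $\Sigma$ containing $v$. Restriction to the span of $C$ projects $F$ onto a standard simplex, and $F$ is the Cayley sum of the fibres over its vertices. A face of one of these fibres is called *vertical*. The scaffolding is *full* if each vertical face lies in exactly one strut.

Laurent inversion attaches to $S$ the toric variety $Y_S$ of the polytope
$$Q_S=\{(p,u)\in\mathbb R^\ell\oplus M_{U,\mathbb R}\ :\ p\ge0,\ \ \langle(p,u),(-D,\chi)\rangle\ge-1\text{ for }(D,\chi)\in S\}.$$
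It also gives a map $X_P\to Y_S$, defined on characters by $\pi(p,u)=(\sum p_im_i,u)$. We run this construction backwards.

### 2.1. Frames

**Definition 2.2.** Let $Y$ be a smooth projective toric variety. A *frame* on $Y$ with shape $Z$ is a division of the co-ordinates of $Y$ into $x_1,\dots,x_\ell$ and others $y_s$, together with integers $d_{si}$, such that

1. $\omega:=\sum_s[y_s]$ is ample;
2. $[x_i]=\sum_sd_{si}[y_s]$ for each $i$;
3. $D_s:=\sum_id_{si}E_i$ is nef on $Z$ for each $s$.

Let $I$ be a *primitive collection* of $Z$, that is, a minimal set of rays which does not span a cone. Write $\sum_{i\in I}m_i=\sum_j\gamma_jm_j$, where the $\gamma_j$ are positive integers and the $m_j$ span a cone. The *binomials* of the frame are
$$b_I=\prod_{i\in I}x_i-\prod_jx_j^{\gamma_j}\prod_sy_s^{n_I(D_s)},\qquad n_I\Big(\sum d_iE_i\Big):=\sum_{i\in I}d_i-\sum_j\gamma_jd_j .$$
A divisor $D$ is nef if and only if all $n_I(D)\geq0$, and ample if and only if all $n_I(D)>0$ [CLS, Theorem 6.4.9]. Thus condition 3 says that the $b_I$ are polynomials.

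**Proposition 2.3.** *A frame determines a reflexive polytope $P$ of dimension $\dim Y-\ell+\dim Z$, with $P^\circ$ cracked along $\Sigma$, and a full scaffolding $S$ of $P$ with shape $Z$ and $Y_S=Y$. Laurent inversion embeds $X_P$ in $Y$ as the zero scheme of the binomials $b_I$.*

*Proof.* Let $M_U$ be the lattice of Laurent monomials of class zero in the $y_s$, and put $\xi_i=x_i\prod_sy_s^{-d_{si}}$. The characters of $Y$ are the monomials $\xi^pu$ with $(p,u)\in\mathbb Z^\ell\oplus M_U$. The ray generators of $Y$ are the functionals which record the exponent of a co-ordinate. For $x_i$ this functional is $p_i$. For $y_s$ it is $\rho_s=(-D_s,\chi_s)$, where $\chi_s\in N_U$ records the exponent of $y_s$ in $u$.

Put $S=\{(D_s,\chi_s)\}$. Then $Q_S$ is the polytope of the ample divisor $\sum_s\{y_s=0\}$. Hence it is a unimodular lattice polytope, and $Y_S=Y$. Let $P$ be the convex hull of the lattice polytopes $P_s=P_{D_s}+\chi_s$.

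*The polytope is cracked.* For $p\ge0$ and $n\in P_s$ we have
$$\langle\pi(p,u),n\rangle\ \ge\ \langle(p,u),\rho_s\rangle,\tag{1}$$
with equality exactly when $\langle m_i,n\rangle=-d_{si}$ for all $i$ with $p_i>0$. If $p$ is supported on the rays of a cone $\tau\in\bar\Sigma$, equality is attained, because $D_s$ is nef. Therefore $\pi(Q_S)\subset P^\circ$, and $\pi$ identifies the face
$$Q_\tau=Q_S\cap\{p_i=0\text{ for }m_i\notin\tau\}$$
with $P^\circ\cap(\tau\times M_{U,\mathbb R})$. This identification respects lattices, since $\tau$ is unimodular. Faces of $Q_S$ are unimodular lattice polytopes. So $P^\circ$ is a bounded lattice polytope cracked along $\Sigma$, and $P$ is reflexive.

*The scaffolding is full.* Take $F$, $v$ and $C=\tau\times M_{U,\mathbb R}$ as in Definition 2.1. The lift $\tilde v\in Q_\tau$ of $v$ is a vertex of $Q_S$. By (1), the facets through $\tilde v$ are the $\{p_i=0\}$ with $m_i\notin\tau$, and those with normal $\rho_s$ for which $F_s:=F\cap P_s$ is non-empty. Their normals form a lattice basis. Hence these $\rho_s$ restrict to a basis of the lattice dual to $M\cap\operatorname{span}C$.

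By the equality case of (1), every point of $F_s$ restricts to the basis vector given by $\rho_s$. As $F$ is the convex hull of the $F_s$, it projects onto a standard simplex, and the $F_s$ are the fibres over the vertices. They are pairwise disjoint, so a face of $F_s$ lies in $P_s$ and in no other strut. This applies in particular to each vertex of $P$. Thus $S$ is a full scaffolding.

*The equations.* The monomials of class $k\omega$ correspond to the lattice points $(p,u)$ of $kQ_S$. If the support of $p$ does not span a cone, it contains a primitive collection $I$, and we can rewrite the monomial using $b_I$. This preserves $\pi(p,u)$, and lowers $\sum a_ip_i$ for a fixed ample divisor $\sum a_iE_i$. After finitely many steps $p$ is supported on a cone.

Such points correspond bijectively under $\pi$ to the lattice points of $kP^\circ$. Hence $\pi$ induces an isomorphism
$$\bigoplus_{k\geq0}\big(\mathbb C[x,y]/(b_I)\big)_{k\omega}\ \cong\ \bigoplus_{k\geq0}H^0(X_P,-kK_{X_P}),$$
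and we take Proj. ∎

### 2.2. Embedded smoothings

We say that a family is *realised* with shape $Z$ if it contains an embedded smoothing of $X_P\subset Y$ for some frame with shape $Z$. Toric Fano threefolds are realised with $Z$ a point: take $Y$ to be the threefold, and every co-ordinate to be a $y_s$.

**Lemma 2.4.** *Fix a frame with $\dim X_P=3$. Let $\mathcal X\subset Y\times\mathbb A^1$ be a closed subscheme with fibre $X_P$ over $0$. Suppose that for general $t$ the fibre $\mathcal X_t$ contains a closed subvariety $X_t$ of dimension three. Then $\mathcal X$ is flat near $t=0$, and for general $t$ the fibre $\mathcal X_t$ equals $X_t$ and is Fano.*

*Proof.* Some reduced irreducible component $\mathcal X'$ of $\mathcal X$ has dimension at least four and dominates $\mathbb A^1$. It is flat and projective over $\mathbb A^1$. Its fibre over $0$ is a subscheme of the integral threefold $X_P$ of dimension at least three, and so equals $X_P$.

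Let $\mathcal I$ be the ideal of $\mathcal X'$ in $\mathcal X$. Flatness of $\mathcal X'$ gives $\mathcal I/t\mathcal I=0$. By Nakayama's lemma and properness, $\mathcal X=\mathcal X'$ over a neighbourhood of $0$. Finally, being an integral Gorenstein Fano variety is an open condition in a flat projective family. ∎

**Proposition 2.5.** *Let $Y$ be a smooth projective toric variety of dimension $r+3$. Divide its co-ordinates into sets $C_1,\dots,C_r$, each with at least two elements, and others $y_s$. Assume that $\sum_s[y_s]$ is ample, and that each $L_j:=\sum_{x\in C_j}[x]$ is either nef or the class of a monomial in the $y_s$. Then any family containing a smooth complete intersection of classes $L_1,\dots,L_r$ is realised with shape $Z=\prod_j\mathbb P^{|C_j|-1}$, and $\dim Z\le3$.*

*Proof.* Call the elements of $\bigcup C_j$ the $x_i$. The polytope of the ample divisor $\sum_s\{y_s=0\}$ contains the origin, which lies on the facet of every $x_i$. So the $x_i$ vanish simultaneously at some torus fixed point $q$. The classes of the co-ordinates not vanishing at $q$ form a basis of $\operatorname{Pic}Y$, so the $[y_s]$ generate $\operatorname{Pic} Y$.

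If $L_j$ is nef, some monomial of class $L_j$ does not vanish at $q$. In either case, then, $L_j$ is the class of a monomial $\prod_sy_s^{n_{sj}}$. Choose $d_{si}$ satisfying condition 2 for all but one element of each $C_j$, and determine the last by $\sum_{x_i\in C_j}d_{si}=n_{sj}$. This is a frame with shape $Z$ and binomials
$$b_j=\prod_{x\in C_j}x-\prod_sy_s^{n_{sj}}.$$
We have $\dim Z\le\dim X_P=3$. If $g_1,\dots,g_r$ define the given complete intersection, apply Lemma 2.4 to the equations $(1-t)b_j+tg_j=0$. ∎

## 3. Complete intersections in towers

A *tower* is a toric variety built from a point in stages. The $i$th stage is a projective bundle $\mathbb P(\bigoplus_k\mathcal O(A_{ik}))$ of positive relative dimension, with tautological class $h_i$, where each $A_{ik}$ is a non-negative combination of $h_1,\dots,h_{i-1}$. This stage adds co-ordinates of classes $h_i-A_{ik}$.

The $h_i$ are basepoint free and form a basis of the Picard group. We write $L\ge0$, or $L>0$, if all coefficients of $L$ in this basis are non-negative, or positive. If $L\geq0$ then $L$ is basepoint free. If $L>0$ then $L$ is positive on every curve, and hence ample.

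We write $a,b,c$ for $h_1,h_2,h_3$, and specify a tower by the classes of its co-ordinates, with multiplicities in parentheses. For example
$$\operatorname{Bl}_{\mathbb P^k}\mathbb P^n=[\,a^{(n-k)};\ b^{(k+1)},\,b-a\,],$$
where $b$ is the hyperplane class and $b-a$ is the exceptional class.

**Definition 3.1.** A *nef model* is a tower $Y$ of dimension $r+3$ with non-zero classes $L_1,\dots,L_r\ge0$, none of them the class of a co-ordinate, such that
$$\omega:=-K_Y-L_1-\dots-L_r>0 .$$
Its *threefold* is the general complete intersection of classes $L_1,\dots,L_r$.

The next lemma is an instance of the surjectivity of multiplication of sections of nef bundles on such varieties; compare [I].

**Lemma 3.2.** *On a tower $Y$, let $-K_Y=L_0+\dots+L_r$ with all $L_j\ge0$. Then the co-ordinates can be divided into sets $C_0,\dots,C_r$ with $\sum_{x\in C_j}[x]=L_j$.*

*Proof.* Let $h$ be the class of the last stage. The number of co-ordinates in that stage is the coefficient of $h$ in $-K_Y$. Share them out so that $C_j$ receives as many as the coefficient of $h$ in $L_j$, and subtract their classes from $L_j$. Each subtracted class is $h-A$ with $A\ge0$. We are left with non-negative classes on the previous stage which sum to its anti-canonical class, and we conclude by induction. ∎

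**Proposition 3.3.** *A family containing the threefold of a nef model is realised with shape a product of projective spaces.*

*Proof.* Apply Lemma 3.2 with $L_0=\omega$, and let the $y_s$ be the elements of $C_0$. By Definition 3.1, $|C_j|\ge2$ for $j\geq1$. Now apply Proposition 2.5. ∎

We consider two kinds of curve on the threefold $V$ of a nef model, and give each a *cost*. The classes $A,B,A_i$ below are non-zero and non-negative.

- $A\cap B$ is the intersection of general divisors of classes $A$ and $B$. Its cost is the coefficientwise maximum $\max(A,B)$.
- $\det(A_1,\dots,A_k)$ is the degeneracy locus of a general $k\times(k+1)$ matrix whose $i$th row has entries of class $A_i$. Its cost is $A_1+\dots+A_k$.

**Lemma 3.4.** *Let $\Gamma\subset V$ be such a curve, with cost $\kappa$. If $\omega-\kappa>0$, then $\operatorname{Bl}_\Gamma V$ is the threefold of a nef model with one more stage and with $\omega'=\omega-\kappa+h$, where $h$ is the new tautological class.*

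*Proof.* Suppose $\Gamma=A\cap B=\{f=g=0\}$, and put $G=\min(A,B)$. Add a stage with co-ordinates $u,v$ of classes $h-(A-G)$ and $h-(B-G)$. The general form of class $h+G$ is $uf+vg$, and it cuts out the blow-up. We have $\omega'=\omega+h-(A+B-G)$, as required.

In the second case add a factor $\mathbb P^k$ and the classes $h+A_i$. The new equations say that the point of $\mathbb P^k$ lies in the kernel of the matrix. The entries move in basepoint free systems, so the matrix has corank one along the smooth curve $\Gamma$ and nowhere has corank two. Near a point of $\Gamma$, row and column operations reduce it to $I_{k-1}\oplus(f\ \ g)$, where $\Gamma=\{f=g=0\}$. So we again obtain the blow-up, and $\omega'=\omega+h-\sum A_i$.

In neither case is the class of an equation equal to the class of a co-ordinate. ∎

General curves of these kinds are pairwise disjoint. Repeating the lemma, we may therefore blow up several of them, provided that $\omega$ minus their total cost is positive.

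**Example 3.5.** On $B_7=[a^{(3)};b,b-a]$ we have $\omega=2a+2b$. The curve $\det(a,b)$ is the strict transform of a twisted cubic through the blown-up point, and its cost is $a+b$. So 3–16 is cut out of $B_7\times\mathbb P^2$ by classes $a+c$ and $b+c$. Let $s_i,z,u,w_i$ be the co-ordinates of classes $a,b,b-a,c$. Lemma 3.2 leads to the binomials $s_1w_1-s_0w_0$ and $zw_2-s_0uw_0$, with shape $\mathbb P^1\times\mathbb P^1$. This is the family for which [P2] uses the shape $dP_6$.

## 4. Constructions of Fano threefolds

### Families with a nef model

Table 2 gives nef models of 17 families, with classes written in the basis $h_i$. In each case $\omega>0$ by subtraction.

| $Y$ | $-K_Y$ | Families and classes $L_j$ |
|---|---|---|
| $\mathbb P^2\times\mathbb P^2$ | $(3,3)$ | **2–6** $(2,2)$; **2–24** $(1,2)$; **2–32** $(1,1)$ |
| $\mathbb P^1\times\mathbb P^1\times\mathbb P^2$ | $(2,2,3)$ | **3–3** $(1,1,2)$; **3–17** $(1,1,1)$; **6–1** $(0,1,2)$ |
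| $\mathbb F_1\times\mathbb P^2$ | $(1,2,3)$ | **3–8** $(0,1,2)$; **3–24** $(0,1,1)$ |
| $(\mathbb P^1)^4$ | $(2,2,2,2)$ | **4–1** $(1,1,1,1)$ |
| $\mathbb P^1\times\mathbb P^4$ | $(2,5)$ | **7–1** $(0,2),(0,2)$ |
| $\mathbb P^1\times\mathbb P^3$ | $(2,4)$ | **8–1** $(0,3)$ |
| $\operatorname{Bl}_{\mathbb P^1}\mathbb P^4$ | $(2,3)$ | **2–11** $(1,2)$; **2–31** $(1,1)$; **3–19** $(0,2)$ |
| $\operatorname{Bl}_{\mathbb P^1}\mathbb P^5$ | $(3,3)$ | **2–19** $(1,1),(1,1)$ |
| $\operatorname{Bl}_{\mathbb P^2}\mathbb P^5$ | $(2,4)$ | **2–16** $(1,1),(0,2)$ |
| $[a^{(3)};b,(b-a)^{(2)}]$ | $(1,3)$ | **2–18** $(0,2)$ |

*Table 2. Nef models given directly.*

The first six rows restate the descriptions in [MM]. The next three give strict transforms: the blow-ups of $B_3$ in a line, of $Q^3$ in a line, of $Q^3$ in two non-collinear points, of $B_4$ in a line, and of $B_4$ in a conic. In the last row, completing the square in the co-ordinate of class $b$ gives the double cover of $\mathbb P^1\times\mathbb P^2$ branched in bidegree $(2,2)$.

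Table 3 lists 32 further families which [MM] describes as blow-ups, with the centres written in the notation of §3. In each row $\omega$ minus the total cost is positive, so Lemma 3.4 gives a nef model.

| $V$ and $\omega$ | Family | Centre | Description of the centre |
|---|---|---|---|
| $\mathbb P^3$, $4a$ | 2–4 | $3a\cap3a$ | intersection of two cubics |
| | 2–9 | $\det(a,2a)$ | degree 7, genus 5, cut out by cubics |
| | 2–12 | $\det(a,a,a)$ | degree 6, genus 3, cut out by cubics |
| | 2–15 | $2a\cap3a$ | intersection of a quadric and a cubic |
| | 2–25 | $2a\cap2a$ | elliptic quartic |
| | 2–27 | $\det(a,a)$ | twisted cubic |
| | 2–28 | $a\cap3a$ | plane cubic |
| | 2–30 | $a\cap2a$ | conic |
| | 3–6 | $a\cap a,\ 2a\cap2a$ | line and elliptic quartic |
| | 3–12 | $a\cap a,\ \det(a,a)$ | line and twisted cubic |
| | 3–18 | $a\cap a,\ a\cap2a$ | line and conic |
| | 4–6 | $a\cap a$, three times | three lines |
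| $Q^3$, $3a$ | 2–7 | $2a\cap2a$ | section by two quadrics |
| | 2–13 | $\det(a,a)$ | degree 6, genus 2 |
| | 2–23 | $a\cap2a$ | section by a hyperplane and a quadric |
| | 2–29 | $a\cap a$ | conic |
| | 3–10 | $a\cap a$, twice | two conics |
| $B_3$, $2a$ | 2–5 | $a\cap a$ | plane cubic |
| $B_4$, $2a$ | 2–10 | $a\cap a$ | elliptic quartic |
| $W$, $2a+2b$ | 3–7 | $(a+b)\cap(a+b)$ | elliptic curve |
| | 3–13 | $\det(a,b)$ | bidegree $(2,2)$ |
| | 3–20 | $a\cap b$ | see below |
| | 4–7 | $a\cap a,\ b\cap b$ | bidegrees $(0,1)$ and $(1,0)$ |
| $B_7$, $2a+2b$ | 3–11 | $(a+b)\cap(a+b)$ | elliptic curve |
| | 3–16 | $\det(a,b)$ | twisted cubic through the point |
| | 3–23 | $a\cap(a+b)$ | conic through the point |
| $\mathbb P^1\times\mathbb P^2$, $2a+3b$ | 3–21 | $b\cap(a+2b)$ | bidegree $(2,1)$ |
| | 3–22 | $a\cap2b$ | conic in a fibre |
| $(\mathbb P^1)^3$, $2a+2b+2c$ | 4–3 | $(a+b)\cap(a+b+c)$ | tridegree $(1,1,2)$ |
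| | 4–8 | $a\cap(b+c)$ | tridegree $(0,1,1)$ |
| 2–31, $a+2b$ | 3–15 | $b\cap b$ | conic disjoint from the line |
| 3–19, $2a+b$ | 4–4 | $a\cap a$ | conic through the two points |

*Table 3. Nef models obtained by blowing up.*

The degrees and genera of the determinantal curves follow from the Hilbert–Burch resolution. For 3–20, the tower $[a^{(3)};b^{(3)};c-a,c-b]$ produced by Lemma 3.4 is the blow-up of $\mathbb P^5$ in two disjoint planes. The equations, of classes $a+b$ and $c$, are a quadric through both planes and a hyperplane. So the threefold is $Q^3$ blown up in two disjoint lines, as in [MM].

### Rank 3, numbers 9 and 14; rank 4, numbers 2 and 5

Each of these is the blow-up of $\mathbb P_T(\mathcal O\oplus\mathcal O(A))$ along a smooth curve $\{f=0\}$ in a section with normal class $A$; compare [CD]. The data are as follows.

| | 3–9 | 3–14 | 4–2 | 4–5 |
|---|---|---|---|---|
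| $T$ | $\mathbb P^2$ | $\mathbb P^2$ | $\mathbb P^1\times\mathbb P^1$ | $\mathbb P^1\times\mathbb P^1$ |
| $A$ | $2a$ | $a$ | $a+b$ | $b$ |
| $[f]$ | $4a$ | $3a$ | $2a+2b$ | $a+2b$ |

In the language of [MM], the four $\mathbb P^1$-bundles are the blow-ups of the Veronese cone at its vertex, of $\mathbb P^3$ at a point, of the quadric cone at its vertex, and of $\mathbb P^1\times\mathbb P^2$ along a curve of bidegree $(1,0)$.

Add to $T$ a stage with co-ordinates $u,v,w$ of classes $h$, $h-([f]-2A)$ and $h-([f]-A)$. The hypersurface $uv=w^2f$ is the required blow-up: the map $(v:w)=(wf:u)$ to the $\mathbb P^1$-bundle blows up $\{v=f=0\}$.

Take $C_1=\{u,v\}$. The classes of the other co-ordinates sum to $a+h$ or $a+b+h$, which is ample. Any monomial of $w^2f$ has class $[uv]$. So Proposition 2.5 applies.

### Rank 3, numbers 2, 4 and 5; rank 4, number 13; rank 5, number 1

In Table 4, co-ordinates of classes $a,\ b,\ b-a,\ c,\ c-a$ are called $s_i,z_i,u_i,w_i,v$. The first monomial of each binomial gives a set $C_j$. The remaining co-ordinates are $s_0,s_1,u_0$ and, in the last two rows, $w_0$. Their classes sum to the ample class $a+b$ or $a+b+c$. So Proposition 2.5 applies, and we need only find a smooth complete intersection $X$ in the stated family.

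| Family | $Y$ | $L_j$ | Binomials |
|---|---|---|---|
| 3–2 | $[a^{(2)};b^{(2)},(b-a)^{(2)}]$ | $3b-a$ | $z_0z_1u_1-s_0^2u_0^3$ |
| 3–5 | $[a^{(2)};b^{(2)},(b-a)^{(3)}]$ | $2b-a,\ 2b-a$ | $z_0u_1-s_0u_0^2,\ z_1u_2-s_0u_0^2$ |
| 3–4 | $[a^{(2)};b^{(3)},(b-a)^{(2)}]$ | $2b-a,\ 2b$ | $z_0u_1-s_0u_0^2,\ z_1z_2-s_0^2u_0^2$ |
| 4–13 | $[a^{(2)};b,(b-a)^{(2)};c^{(2)}]$ | $2b-a+c$ | $z_0u_1w_1-s_0u_0^2w_0$ |
| 5–1 | $[a^{(2)};b^{(2)},b-a;c,c-a]$ | $2b-a+c$ | $z_0z_1v-s_0u_0^2w_0$ |

*Table 4. Five complete intersections fibred over $\mathbb P^1$.*

Any such $X$ is Fano by adjunction. Let $T$ be the tower formed by the first two stages, and put $n=\dim T$. On $T$ we have $a^2=0$ and $ab^{n-1}=1$, and $b^n$ is the number of co-ordinates $u_i$.

**3–2 and 3–5.** Take general equations. Their base locus is the surface $B=\{u=0\}$. Along $B$, their derivatives in the $u_i$ form a general $1\times2$ matrix of quadratic forms, or a general $2\times3$ matrix of linear forms, in $(z_0:z_1)$. This matrix has full rank on all of $\mathbb P^1$. With Bertini's theorem, this shows that $X$ is smooth.

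The general fibre of $X\to\mathbb P^1$ is a del Pezzo surface of degree 3 or 4, on which $b$ is anti-canonical and $B$ cuts out a line. Hence $a,b,B$ are independent and $b_2(X)\ge3$. The degrees are $(a+b)^3(3b-a)=14$ and $(a+b)^3(2b-a)^2=20$. The only families with $b_2\geq3$ and these degrees are 3–2 and 3–5.

**3–4.** Take $z_0u_1=z_1u_0$ and $z_2^2=g$, where $g$ is a general form of class $2b$ not involving $z_2$. After omitting $z_2$, the first equation defines the fibrewise Segre embedding of $\mathbb P^1\times\mathbb F_1$. On it, $g$ is the pull-back of a general form of bidegree $(2,2)$ on $\mathbb P^1\times\mathbb P^2$. So $X$ is the blow-up of a threefold 2–18 along a smooth fibre of its map to $\mathbb P^2$, which is the description of 3–4.

**4–13.** The general hypersurface $w_0g_0+w_1g_1=0$ is the blow-up of $T$ along $R=\{g_0=g_1=0\}$, where $[g_i]=2b-a$. By Bertini's theorem, $R$ is smooth away from the curve $\Gamma=\{u_0=u_1=0\}$. The terms of $g_0,g_1$ linear in $u$ are $z_0$ times two independent linear forms, so $R$ coincides with $\Gamma$ near $\Gamma$.

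As $b\cdot\Gamma=0$ and $b\cdot R=b(2b-a)^2=4$, the smooth curve $R$ is disconnected. Thus $b_2(X)\ge4$. The degree is $(a+b)^3+3(a+b)^2(2b-a)=26$, and only 4–13 has these properties.

**5–1.** Here $T$ is $\mathbb P^3$ blown up in a line, with exceptional divisor $\{u_0=0\}$. Take the equation $w_0u_0\lambda+vq=0$, where $\lambda$ and $q$ are general linear and quadratic forms on $\mathbb P^3$. Then $X$ is the blow-up of $T$ along $\{u_0\lambda=q=0\}$, the disjoint union of a conic and two exceptional fibres. So $b_2(X)=5$ and the degree is $54-18-4-4=28$. Only 5–1 has these invariants.

### Rank 2, numbers 14, 20, 22 and 26

Let $Z=dP_7$, with rays $m_1,\dots,m_5=(1,0),(0,1),(-1,0),(-1,-1),(0,-1)$. Its $(-1)$-curves are $E_3,E_4,E_5$. Reading indices modulo 5, a divisor $\sum d_iE_i$ is nef exactly when $d_{i-1}+d_{i+1}-d_i\ge0$ for $i=3,4,5$. Consider the equations
$$x_{i-1}x_{i+1}=f_ix_i+f_{i-2}f_{i+2},\qquad i\in\mathbb Z/5.\tag{2}$$
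They are the Plücker equations of $G=\operatorname{Gr}(2,5)\subset\mathbb P^9$, with
$$(x_1,\dots,x_5)=(p_{13},p_{35},p_{25},p_{24},p_{14}),\qquad(f_1,\dots,f_5)=(p_{45},p_{12},p_{34},p_{15},p_{23}).$$

Given a frame with shape $Z$, the equations (2) are homogeneous for any forms $f_i$ of class $[x_{i-1}]+[x_{i+1}]-[x_i]$. They become the binomials of the frame when
$$f_1=f_2=0,\qquad f_i=\prod_sy_s^{D_s\cdot E_i}\quad(i=3,4,5).$$
Join this choice to a general one by a line. By Lemma 2.4, it is enough to find the required threefold inside the locus (2) for general $f_i$.

For $k=1,2,3,4$ let $Y$ be the blow-up of $\mathbb P^6$ along a linear space $\Pi\cong\mathbb P^k$. Name its co-ordinates so that $x_1,\dots,x_{k+1}$ have class $b$, the other $x_i$ and $y_0,y_1$ have class $a$, and $y_2$ has class $b-a$. Put
$$D_0=-K_Z,\qquad D_1=0,\qquad D_2=E_1+\dots+E_{k+1}.$$
Then $\omega=a+b$ and $[f_i]=a+\epsilon_i(b-a)$, with $\epsilon$ as in the table below. Since $D_2\cdot E_i=\epsilon_i\ge0$ for $i=3,4,5$, this is a frame.

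Set $y_2=1$. Then $f_i$ becomes a linear form on $\mathbb P^6$, which must vanish on $\Pi$ if $\epsilon_i=0$ and is otherwise arbitrary. So for general $f_i$, the map $(x,f)$ sends $\Pi$ to a general $\mathbb P^k$ in
$$\Lambda=\{x_i=0\text{ for }i>k+1,\ \ f_i=0\text{ whenever }\epsilon_i=0\}\subset\mathbb P^9,$$
and embeds $\mathbb P^6$ as a general linear space containing it. The scheme $G\cap\Lambda$ can be read from (2).

| $k$ | $\epsilon$ | $G\cap\Lambda$ | $\Gamma=G\cap\Pi$ | Family |
|---|---|---|---|---|
| 1 | $(0,0,1,0,1)$ | $\mathbb P^3$ | line | 2–26 |
| 2 | $(0,1,0,1,1)$ | smooth quadric in $\mathbb P^5$ | conic | 2–22 |
| 3 | $(0,1,1,0,2)$ | cone over $\mathbb P^1\times\mathbb P^2$ in $\mathbb P^6$ | twisted cubic | 2–20 |
| 4 | $(1,1,1,1,1)$ | $G$ | elliptic quintic | 2–14 |

The scheme $V=G\cap\mathbb P^6$ is cut out of $G$ by three general hyperplanes through $\Pi$, so it is smooth away from $\Gamma$. Along $\Gamma$ these hyperplanes give three general sections from a space generating the rank five bundle $N^\vee_{\Gamma/G}(1)$. Such sections are independent at every point of a curve.

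Thus $V$ is a smooth threefold $B_5$. Its strict transform in $Y$ is $\operatorname{Bl}_\Gamma V$, which lies in the stated family and satisfies (2).

### Rank 2, number 17

Take $Y=\mathbb P^4\times\mathbb P^3$ with co-ordinates $(y_0:x_3:x_4:x_5:x_+)$ and $(y_1:x_1:x_2:x_-)$. Take $Z=dP_7\times\mathbb P^1$, where $x_\pm$ correspond to the rays of $\mathbb P^1$. The divisors $D_0=E_3+E_4+E_5+E_+$ and $D_1=E_1+E_2+E_-$ are nef, so we have a frame. Its binomials are $x_+x_--y_0y_1$ and the equations (2) with $f=(0,0,y_1,y_0,y_1)$.

Replace the $f_i$ by general forms of their classes, and the first binomial by a general form of bidegree $(1,1)$. The four Plücker co-ordinates involving the index 3 become co-ordinates of a point $v\in\mathbb P^3$. The other six describe a point $p$ in a general hyperplane of $\mathbb P(\wedge^2\mathbb C^4)$. The equations (2) say that $p\wedge p=0$ and $p\wedge v=0$. They define the bundle of lines in the tautological bundle $U$ over $Q^3\subset\operatorname{Gr}(2,4)$.

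The last equation cuts out the blow-up of $Q^3$ along the zero locus of a general section of $U^\vee(1)$. This locus is a smooth curve of degree $c_2(U^\vee(1))\cdot a=5$. Its canonical class is trivial, since $\det U^\vee(1)=\mathcal O(3)$. It is connected, since curves of genus one have degree at least three. The blow-up therefore lies in 2–17, and Lemma 2.4 applies as before.

### Rank 2, number 21

For $t\neq0$, the $2\times2$ minors $p_{ij}$, $0\le i<j\le3$, of
$$\begin{pmatrix}z_0&z_1&z_2&tz_3\\ tz_1&z_2&z_3&z_4\end{pmatrix}$$
generate the ideal of a rational normal quartic in $\mathbb P^4$. The quadric $p_{12}=tp_{03}$ through it is $(1+t^3)z_1z_3-z_2^2-tz_0z_4=0$, which is smooth for general $t$. Its blow-up $X_t$ along the quartic lies in 2–21. This blow-up is the closure of the graph of the five minors other than $p_{12}$ in $Y=\mathbb P^4\times\mathbb P^4$.

Regard these five $p_{ij}$ as co-ordinates on the second factor, and put $p_{12}=tp_{03}$. Then $X_t$ satisfies the equation of the quadric, the equation $p\wedge p=0$, and the equations $r\wedge p=0$ for both rows $r$ of the matrix. At $t=0$ these ten equations become
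$$\begin{gathered}z_1z_3-z_2^2,\qquad p_{02}p_{13}-p_{01}p_{23},\\ z_1p_{02}-z_2p_{01},\quad z_0p_{13}-z_1p_{03},\quad z_0p_{23}-z_2p_{03},\quad z_1p_{23}-z_2p_{13},\\ z_3p_{01}-z_2p_{02},\quad z_4p_{01}-z_2p_{03},\quad z_4p_{02}-z_3p_{03},\quad z_3p_{13}-z_2p_{23}.\end{gathered}$$

Take $z_2$ and $p_{03}$ as the $y_s$. Match the other co-ordinates with the rays of $Z_{12}$ by
$$(z_1,z_3,p_{23},z_0,p_{01},z_4,p_{13},p_{02})\ \leftrightarrow\ (e_1,-e_1,e_2,-e_2,e_3,-e_3,e_1+e_2,e_3-e_1).$$
The primitive collections of $Z_{12}$ are its ten pairs of non-adjacent rays, and these are the first monomials above. The second monomials record the corresponding relations. So we have a frame with exactly these binomials, and Lemma 2.4 applies.

### Rank 2, number 8; rank 3, number 1

These are the double covers of $V=B_7$ and $V=(\mathbb P^1)^3$ branched in an anti-canonical divisor. Embed $V$ in $\mathbb P^{n+1}$ by $-\frac12K_V$, where $n=7$ or $6$. The general double cover is then the intersection of the cone over $V$ with a general quadric $\{g=0\}$ in $Y=\mathbb P^{n+2}$.

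A smooth hyperplane section $V\cap\{w=0\}$ is the toric surface $dP_n$, embedded anti-canonically. The boundary lattice points $m_1,\dots,m_n$ of its moment polygon are the ray generators of $Z'=dP_5'$ if $n=7$, and of $Z'=dP_6$ if $n=6$. Let $x_i$ and $y$ be the co-ordinates corresponding to $m_i$ and to the origin.

Give $Y$ the co-ordinates $x_1,\dots,x_n,x_+,x_-,y$. With $Z=Z'\times\mathbb P^1$ and the single nef divisor $-K_Z$, this is a frame. Its binomials are $x_+x_--y^2$ and quadrics $b_I(x,y)$ which vanish on $dP_n$.

Since $V$ is linearly normal, each $b_I$ extends to a quadric $\tilde b_I(x,y,w)$ vanishing on $V$. Consider the equations
$$\tilde b_I(x,y,tx_+)=0,\qquad(1-t)(x_+x_--y^2)+tg=0 .$$
At $t=0$ they define $X_P$. For general $t$ they vanish on a smooth intersection of the cone over $V$ with a quadric. So Lemma 2.4 applies.

### Proof of Theorem 1.1

We have realised the 17 toric families, the $17+32$ families of Tables 2 and 3, the $4+5$ further complete intersections, and the eight families named in Table 1. These are all 83 families, and the shapes are as stated. Proposition 2.3 now gives the first assertion.

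For the last assertion, let $H$ be the open subset of the Hilbert scheme parametrising the anti-canonically embedded members $X$ of $\mathcal F$. It is connected, since $\mathcal F$ is one deformation family. Kodaira–Nakano vanishing gives $H^1(-K_X)=H^2(\mathcal O_X)=H^2(T_X)=0$, so the normal bundle of $X$ has no $H^1$. Hence $H$ is smooth, and therefore irreducible.

The bundle $-K_{X_P}$ is very ample, being the restriction of $\omega$, and has no higher cohomology. Our smoothing thus places $X_P$ in the closure of $H$. Joining it to any point of $H$ by an irreducible curve exhibits any given member of $\mathcal F$ as a smoothing of $X_P$. ∎
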